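\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SH}{\mathbf{SH}^{S^1}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\rs}{\mathrm{rs}}
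\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Unstable $K$-theory and $\A^1$-homotopy of perfect rings in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an unstable version of the theorem of Kratzer and Hiller on the $K$-theory of perfect rings. Over a perfect field of characteristic $p$, inverting Frobenius on an $\A^1$-simply connected smooth variety, or on the classifying space of a simply connected Chevalley group, amounts to inverting $p$. In particular, the unstable Karoubi--Villamayor groups of the perfection of a regular ring are uniquely $p$-divisible in every degree and every rank. We obtain a similar result for isotropic groups, and for the unstable $K_1$ of an arbitrary perfect ring. We also show that the theorem of Elmanto and Khan on universal homeomorphisms holds after a single Tate twist.
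\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kratzer \cite{Kra} and Hiller \cite{Hil} proved that the groups $K_n(R)$, $n\geq1$, of a perfect $\F_p$-algebra $R$ are uniquely $p$-divisible. Their argument identifies Frobenius with the Adams operation $\psi^p$, which is built from virtual bundles. It therefore does not apply to the \emph{unstable} $K$-groups attached to a fixed algebraic group $G$. Following Karoubi--Villamayor and Jardine \cite{Jar}, these are
\[
KV_n^G(R)=\pi_{n-1}G(R[\Delta^\bullet]),\qquad R[\Delta^m]=R[t_0,\dots,t_m]/(\textstyle\sum t_i-1).
\]
Already for $G=SL_2$ and $R$ a field they are the unstable homotopy groups of a motivic sphere, and most of them are unknown.

Several authors have studied the effect of Frobenius in motivic homotopy theory. Cisinski--D\'eglise \cite{CD} and Suslin \cite{Sus} showed that motives with transfers and $\Z[1/p]$-coefficients are insensitive to purely inseparable field extensions. Elmanto and Khan \cite{EK} proved the invariance of $\PP^1$-spectra under universal homeomorphisms, after inverting the residue characteristics, and Garkusha \cite{Gark} studied the question for framed motives. Dahlhausen, Hekking and Wolters \cite{DHW} built a motivic homotopy theory of perfect schemes, whose $\PP^1$-stabilization is obtained from the usual one by inverting $p$. All these comparisons use transfers or $\PP^1$-stability. In their absence, Vezzani \cite{Vez} imposed Frobenius invariance on effective \'etale motives by means of a topology. Mattis \cite{Mat} proved unstable vanishing results at $p$ for the \'etale topology, where the Artin--Schreier sequence is available.

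The aim of this paper is to decide whether the theorems of Kratzer--Hiller and Elmanto--Khan hold before stabilization, in the Nisnevich topology. To our knowledge, the first one was known for $KV_n^G$ only in the stable range and in those low degrees where the groups have been computed. Neither statement is true for all motivic spaces (Example \ref{sharp}). We show that the failure is entirely birational: it disappears after one suspension by $\G_m$, and it does not occur for $\A^1$-simply connected smooth varieties.

Say that a group is \emph{uniquely $p$-divisible} if $x\mapsto x^p$ is bijective on it. Say that a homomorphism $N\to N'$ \emph{inverts $p$} if $N'$ is uniquely $p$-divisible, every element of the kernel has $p$-power order, and every element of $N'$ has a $p^m$-th power in the image for some $m$. For abelian groups this means $N'=N[1/p]$. Our main result is the following (Theorems \ref{main}--\ref{K1}).

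\begin{thm*}
Let $k$ be a perfect field of characteristic $p$ and let $A$ be a regular $k$-algebra.
\begin{enumerate}
\item If $X$ is a pointed, $\A^1$-simply connected smooth $k$-variety and $K/k$ is a field extension, then $\pi_n^{\A^1}(X)(K)[1/p]\cong\pi_n^{\A^1}(X)(K^{\perf})$ for all $n\geq2$.
\item If $G$ is a split, simply connected semisimple group, then $KV_n^G(A)\to KV_n^G(A^{\perf})$ inverts $p$ for all $n\geq1$.
\item If $k$ is infinite and $G$ is an isotropic, simply connected, absolutely almost simple $k$-group, then $KV^G_n(A^{\perf})$ is uniquely $p$-divisible for all $n\geq2$. So is the Whitehead group of $G$ over $k$.
\item If $G$ is split, simply connected and almost simple of rank at least $2$, with elementary subgroup $E$, then $G(R)/E(R)\to G(R^{\perf})/E(R^{\perf})$ inverts $p$ for every commutative $\F_p$-algebra $R$.
\end{enumerate}
\end{thm*}

It follows that the classifying space of $G(k[\Delta^\bullet])$ has the mod $p$ homology of a point when $G$ is as in (2). This is the $\A^1$-localized form of the Friedlander--Milnor conjecture (see \cite{Mor2}) at the prime $p$ itself. We do not prove the corresponding statement for the discrete group $G(k)$.

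In Section \ref{s2} we introduce the Frobenius transformation and the $1$-effective spectra. In Section \ref{s3} we compute the former on the latter over an arbitrary base, and we deduce the invariance under universal homeomorphisms. Section \ref{s4} contains the proof of the theorem above.

\section{The Frobenius transformation}\label{s2}

We begin by fixing the notation.

\begin{assu}
Throughout, $p$ is a prime and $k$ is a perfect field of characteristic $p$. Schemes are quasi-compact and quasi-separated, and sheaves are Nisnevich sheaves on the category $\Sm/S$ of smooth $S$-schemes of finite presentation.
\end{assu}

A \emph{motivic space} is an $\A^1$-invariant sheaf of spaces, and $L_{\mot}$ is the corresponding localization functor \cite{MV}. We write $\SH(S)$ for the stable $\infty$-category of $\A^1$-invariant sheaves of spectra, and $\Si\cX\in\SH(S)$ for the suspension spectrum of a pointed presheaf $\cX$. We put $\G=\Si(\G_m,1)$. This object is not inverted. Presheaves on $\Sm/k$ are extended to filtered colimits of smooth $k$-algebras by continuity.

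We will use the following results of Morel (see also \cite{Bac}).

\begin{thm}[{\cite[Theorems 5.46 and 6.1, Corollaries 6.2, 6.3 and 6.43, Lemma 3.14]{Mor}}]\label{morel}
\leavevmode
\begin{enumerate}
\item If $\cX$ is a pointed motivic space over $k$ with $\pi_1\cX$ abelian, the sheaves $\pi_n\cX$, $n\geq1$, are strictly $\A^1$-invariant. Conversely, a connected pointed sheaf of spaces with strictly $\A^1$-invariant homotopy sheaves is a motivic space.
\item The endomorphism ring of $\G$ in $\SH(k)$ is the Grothendieck--Witt ring $GW(k)$, and the power map $[m]\colon z\mapsto z^m$ corresponds to a form of rank $m$.
\end{enumerate}
\end{thm}

Let $S$ be an $\F_p$-scheme with absolute Frobenius $F$. For $X$ in $\Sm/S$, let $\varphi_X\colon X\to X^{(1)}=F^*X$ be the relative Frobenius. It is natural in $X$, compatible with products, and satisfies $F^*\varphi_X=\varphi_{F^*X}$. Hence it extends to a monoidal natural transformation $\varphi\colon\id\to F^*$ on presheaves, on motivic spaces and on $\SH(S)$, with $F^*\varphi\simeq\varphi F^*$.

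\begin{dfn}
The \emph{perfection} of an object $M$ of one of these categories is
\[
M^{\perf}=\varinjlim\,(M\xrightarrow{\varphi}F^*M\xrightarrow{\varphi}F^{*}F^*M\to\cdots).
\]
\end{dfn}

This functor commutes with colimits, smash products, $L_{\mot}$ and $\Si$.

\begin{rmk}\label{sections}
Over $k$ the functor $F^*$ is an equivalence. One has $(F^*M)(U)=M(U^{(-1)})$, and $\varphi_M$ is the restriction along $U^{(-1)}\to U$. Thus
\[
M^{\perf}(U)=\varinjlim_n M(U^{(-n)})=M(U^{\perf}).
\]
In other words, perfection is the algebraic analogue of the sheafification for the Frob-topology of \cite[Section 2]{Vez}. It preserves simply connected motivic spaces.
\end{rmk}

\begin{dfn}
We denote by $\SH(S)(1)$ the localizing subcategory of $\SH(S)$ generated by the objects $\Si X_+\wedge\G$ with $X\in\Sm/S$. Its objects are called \emph{$1$-effective}.
\end{dfn}

The next two facts are well known, and provide all the examples we need.

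\begin{prop}\label{open}
If $U$ is a dense open subscheme of $X\in\Sm/k$, then $\Si(X/U)$ is $1$-effective.
\end{prop}

\begin{proof}
Since $k$ is perfect, there are open subschemes $U=U_0\subset\dots\subset U_m=X$ such that each reduced scheme $Z_i=U_i\smallsetminus U_{i-1}$ is smooth, with trivial normal bundle of some rank $c_i\geq1$. By homotopy purity \cite[Section 3, Theorem 2.23]{MV}, we have $\Si(U_i/U_{i-1})\simeq\Si (Z_i)_+\wedge(\Sigma\G)^{\wedge c_i}$.
\end{proof}

\begin{prop}\label{conn}
If $X\in\Sm/k$ is pointed and $\A^1$-connected, then $\Si X$ is $1$-effective. If $G$ is a smooth $\A^1$-connected $k$-group, then $\Si BG$ is $1$-effective.
\end{prop}

\begin{proof}
The stalk of $\pi_0L_{\mot}X$ at the generic point of $X$ is trivial. Hence there is a dense open $U\subset X$ such that $U\to L_{\mot}X$ is homotopic to the constant map, and $\Si U_+\to\Si X_+\to\Si X$ is zero. Modulo $\SH(k)(1)$ the first arrow is invertible by Proposition \ref{open}, and the second one is a split epimorphism. So $\Si X$ vanishes in the quotient, which proves the first claim. The second follows, since $\Si BG$ is the geometric realization of the objects $\Si(G^n)$.
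\end{proof}

\section{Frobenius on $1$-effective spectra}\label{s3}

We now show that, on $1$-effective spectra, inverting Frobenius is the same as inverting $p$.

\begin{thm}\label{stable}
Let $S$ be an $\F_p$-scheme and let $M\in\SH(S)(1)$. Then $\varphi\colon M[1/p]\to F^*M[1/p]$ is an equivalence, and $p$ is invertible on $M^{\perf}$. In particular $M^{\perf}\simeq M[1/p]$.
\end{thm}

\begin{proof}
Both claims are stable under colimits and shifts, so we may assume $M=\Si X_+\wedge\G$. Then $\varphi_M=\varphi_X\wedge[p]$ and $M^{\perf}=(\Si X_+)^{\perf}\wedge\G^{\perf}$. Lemma \ref{degree} gives the second claim, and reduces the first one to the invertibility of $\varphi_X\wedge\id_\G$ after inverting $p$.

By Mayer--Vietoris we may assume that $X$ is \'etale over $\A^d_S$. In this case $\varphi_X$ is the base change of $(x_1,\dots,x_d)\mapsto(x_1^p,\dots,x_d^p)$ along the \'etale map $X^{(1)}\to\A^d_S$. Raising one coordinate at a time to the $p$-th power, we write it as a composite of $d$ maps to which Lemma \ref{root} applies.
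\end{proof}

The proof relied on the two lemmas below.

\begin{lemma}\label{degree}
Over an $\F_p$-scheme, $[p]$ is invertible on $\G[1/p]$ and $p$ is invertible on $\G^{\perf}$.
\end{lemma}

\begin{proof}
By base change we may work over $\F_p$. By Theorem \ref{morel}(2), the element $[p]-p$ lies in the kernel of the rank map $GW(\F_p)\to\Z$. This ideal has square zero, so $([p]-p)^2=0$. It follows that $p^2$ is a multiple of $[p]$ and that $[p]^2$ is a multiple of $p$. As $\G^{\perf}$ is the telescope of $[p]$, both claims follow.
\end{proof}

The second lemma uses the collapse map underlying the Bass--Tate transfer. The same equation defines the framed transfer of \cite{EK}. What matters here is that the whole computation takes place after one suspension.

\begin{lemma}\label{root}
Let $S$ be an $\F_p$-scheme, let $B=\A_S^{d-1}$, and let $(u,b)\colon X\to\A^1\times B$ be \'etale. Let $\pi\colon Y\to X$ be obtained by adjoining a $p$-th root $y$ of $u$. Then $\Si\pi_+\wedge\id_\G$ is an equivalence after inverting $p$.
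\end{lemma}

\begin{proof}
We point $\PP^1$ at $\infty$ and call $z$ its coordinate. Under $\Si\PP^1\simeq\Si(\A^1/\G_m)\simeq\Sigma\G$, the map $z\mapsto z^p$ corresponds to $\Sigma[p]$. Embed $Y$ in $\A^1_X$ as the zero scheme of $w=z^p-u$, and consider
\[
Y_+\wedge\PP^1\xrightarrow{\ \alpha\ }X_+\wedge\PP^1\xrightarrow{\ \beta\ }\PP^1_X/(\PP^1_X\smallsetminus Y)\xrightarrow{\ \gamma\ }\PP^1_X/(\PP^1_X\smallsetminus 0_X)\simeq X_+\wedge\PP^1.
\]
Here $\alpha=\pi_+\wedge\id$, the map $\beta$ is the quotient map, and $\gamma$ is induced by $w$. We show that $\gamma\beta$ and $\beta\alpha$ become equivalences after applying $\Si(-)[1/p]$. Then $\beta$ has a left and a right inverse, so $\beta$ and $\alpha$ become equivalences as well.

{\it Step 1}: The map $\gamma\beta$ is induced by the endomorphism $z^p-u$ of $\PP^1_X$. The polynomials $z^p-tu$ define an $\A^1$-homotopy from $z^p$ to it which fixes $\infty$. We conclude by Lemma \ref{degree}.

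{\it Step 2}: The preimage of $Y$ in $\PP^1_Y$ is, as a set, the section $\Delta=\{z=y\}$. Its complement is an affine line over $Y$ containing the section $\infty$. By homotopy invariance and excision, $\beta\alpha$ is therefore isomorphic to
\[
\alpha'\colon\A^1_Y/(\A^1_Y\smallsetminus\Delta)\to\A^1_X/(\A^1_X\smallsetminus Y).
\]
Put $D=\A^1\times B$. The map $(z,b,w)\colon\A^1_X\to D\times\A^1$ is \'etale, and its fibre over $D\times0$ is $Y$. Its base change along $\id_D\times(v\mapsto v^p)$ is $(z,b,z-y)\colon\A^1_Y\to D\times\A^1$, because $v^p=z^p-u$ is equivalent to $(z-v)^p=u$.

Consider $\A^1_X\times_{D\times\A^1}(Y\times\A^1)$. Its fibre over $D\times0$ is $Y\times_DY$, in which the diagonal is open. Remove the complement of this diagonal and call $W$ the resulting open subscheme. Both maps in
\[
\A^1_X\leftarrow W\to Y\times\A^1
\]
are \'etale, and they are isomorphisms over $D\times0$. The same holds after base change along $v\mapsto v^p$. By Nisnevich excision, $\alpha'$ is thus isomorphic to the endomorphism $\id\wedge(v\mapsto v^p)$ of $Y_+\wedge(\A^1/\G_m)$. We conclude again by Lemma \ref{degree}.
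\end{proof}

We deduce that the theorem of \cite{EK} holds without inverting $\G$. The passage to mixed characteristic follows the argument by locality of \cite[Proposition 4.7 and Lemma 4.11]{Vez}.

\begin{thm}\label{univ}
Let $f\colon T\to S$ be a finite universal homeomorphism of noetherian schemes of finite dimension. Let $P$ be a set of primes containing the characteristic of every point at which $f$ has a non-trivial residue extension. Then $f^*$ induces an equivalence
\[
\SH(S)(1)[P^{-1}]\simeq\SH(T)(1)[P^{-1}].
\]
\end{thm}

\begin{proof}
We invert $P$ everywhere. We prove that $f^*$ is essentially surjective on $1$-effective objects, and that the unit $M\to f_*f^*M$ is invertible when $M$ is $1$-effective. Recall that a closed immersion $i$ with open complement $j$ gives a cofibre sequence $j_\sharp j^*\to\id\to i_*i^*$ \cite[Section 3, Theorem 2.21]{MV}. In particular we may assume that $S$ and $T$ are reduced.

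{\it Step 1}: Suppose that $S$ is an $\F_p$-scheme with $p\in P$. We first treat $F$ in place of $f$. By Theorem \ref{stable}, $F^*\simeq\id$ on $1$-effective objects. Let $\eta$ and $\varepsilon$ be the unit and counit of $(F^*,F_*)$, and put $\rho_N=\varepsilon_N\circ\varphi_{F_*N}\colon F_*N\to N$. By naturality of $\varphi$ and the relation $F^*\varphi\simeq\varphi F^*$, we have
\[
\rho_{F^*M}\circ\eta_M\simeq\varphi_M,\qquad \eta_N\circ\rho_N\simeq F_*(\varphi_N).
\]
For $N=F^*M$ both composites are invertible. Hence so are $\rho_N$ and $\eta_M$.

A universal homeomorphism is an isomorphism on perfections \cite[Lemma 3.8]{BS}. As $f$ is finite, there are $n$ and $g\colon S\to T$ with $fg=F^n$ and $gf=F^n$. So $f^*$ is essentially surjective. In the sequence of units
\[
M\to f_*f^*M\to (fg)_*(fg)^*M\to(fgf)_*(fgf)^*M
\]
any two consecutive arrows have an invertible composite, so the first one is invertible.

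{\it Step 2}: In general we use noetherian induction on $S$. There is a non-empty open $j\colon U\to S$ such that either $f$ is an isomorphism over $U$, or $U$ is an $\F_p$-scheme with $p\in P$. The claims hold over $U$, and by induction over its complement $i\colon Z\to S$. Let $j'$ and $i'$ be the base changes of $j$ and $i$ to $T$.

Since $f$ is finite, $f_*$ preserves motivic equivalences of sheaves, and the stalk of $f_*N$ at a henselian local $S$-scheme $V$ is the stalk of $N$ at $V\times_ST$ \cite[Section 3, Propositions 1.27 and 2.12]{MV}. Comparing stalks gives $j_\sharp f_{U*}\simeq f_*j'_\sharp$, hence $i^*f_*\simeq f_{Z*}i'^*$ by locality. Thus the unit is invertible after applying $j^*$ and $i^*$, and so it is invertible.

Finally, a $1$-effective object over $T$ is an extension of $i'_*f_Z^*M''\simeq f^*i_*M''$ by $j'_\sharp f_U^*M'\simeq f^*j_\sharp M'$, with $M'$ and $M''$ both $1$-effective. The functors $j_\sharp$ and $i_*$ commute with colimits and with $-\wedge\G$, so they preserve $1$-effective objects. Essential surjectivity now follows from full faithfulness.
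\end{proof}

\begin{exm}\label{sharp}
The twist cannot be removed. The sphere spectrum is its own perfection, and $p$ is not invertible on it. Next, let $C$ be an elliptic curve over $k$. The free abelian sheaf $\Z[C]$ is birational, hence strictly $\A^1$-invariant, so it equals $\pi_0\Si C_+$. For $K=k(C)$ the map $\Z[C(K)]\to\Z[C(K^{1/p})]$ is not surjective, even rationally. So the first claim of Theorem \ref{stable} fails for $\Si C_+$, and Theorem \ref{univ} fails for $\SH$ in place of $\SH(1)$. The simply connected spaces $S^2$ and $\Sigma^2C_+$ give the corresponding unstable examples.
\end{exm}

\section{The unstable $K$-theory of perfect rings}\label{s4}

We are now in a position to state our main results. Motivic spaces are taken over the perfect field $k$.

\begin{thm}\label{main}
Let $\cX$ be a simply connected pointed motivic space such that $\Si\cX$ is $1$-effective, for instance $L_{\mot}X$ for an $\A^1$-simply connected $X\in\Sm/k$. Then $\cX^{\perf}\simeq\cX[1/p]$. For every regular $k$-algebra $A$ and every $n\geq1$, the map $\pi_n(\cX(A))\to\pi_n(\cX(A^{\perf}))$ inverts $p$.
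\end{thm}

The three statements on algebraic groups are the following.

\begin{thm}\label{split}
Let $G$ be a split, simply connected semisimple group and let $A$ be a regular $k$-algebra. Then $KV_n^G(A)\to KV_n^G(A^{\perf})$ inverts $p$ for all $n\geq1$.
\end{thm}

\begin{thm}\label{isotropic}
Let $k$ be infinite and let $G$ be an isotropic, simply connected, absolutely almost simple $k$-group. Then $KV_n^G(A^{\perf})$ is uniquely $p$-divisible for every regular $k$-algebra $A$ and every $n\geq2$. The same holds for $n=1$ if $A$ is a field.
\end{thm}

Let $G$ be split, simply connected and almost simple of rank at least $2$. The subgroup $E(R)\subset G(R)$ generated by the root elements $x_\alpha(r)$ is normal, and one puts $K_1^G(R)=G(R)/E(R)$.

\begin{thm}\label{K1}
For such a group $G$ and every commutative $\F_p$-algebra $R$, the map $K_1^G(R)\to K_1^G(R^{\perf})$ inverts $p$.
\end{thm}

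The conclusions of the first three theorems pass to filtered colimits. By Popescu's theorem we may therefore assume that $A$ is smooth over $k$, except in the last sentence of Theorem \ref{isotropic}. We proceed in three steps.

\begin{enumerate}
\item We destabilize Theorem \ref{stable}, which gives Theorems \ref{main} and \ref{split}.
\item An isotropic group need not be $\A^1$-connected. We control its birational part by the $p$-th power map on regular semisimple elements, which gives Theorem \ref{isotropic}.
\item We show that relations in $K_1^G$ are defined over smooth algebras, which gives Theorem \ref{K1}.
\end{enumerate}

We start with the first step.

\begin{proof}[Proof of Theorem \ref{main}]
The example is covered by Proposition \ref{conn}. By Theorem \ref{stable} and Lemma \ref{loc}(1), both maps
\[
\cX[1/p]\to\cX^{\perf}[1/p]\leftarrow\cX^{\perf}
\]
become equivalences after applying $\Si$. They are then equivalences by Lemma \ref{loc}(2). The last claim follows from Lemma \ref{loc}(3) and Remark \ref{sections}.
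\end{proof}

We have used the following standard facts. A systematic treatment can be found in \cite{AFH}.

\begin{lemma}\label{loc}
Let $\cX$ and $\cY$ be simply connected pointed motivic spaces.
\begin{enumerate}
\item There is a natural map $\cX\to\cX[1/p]$ to a simply connected motivic space, which inverts $p$ on homotopy sheaves and satisfies $\Si(\cX[1/p])\simeq(\Si\cX)[1/p]$.
\item A pointed map $\cX\to\cY$ inducing an equivalence on $\Si$ is an equivalence.
\item For $U\in\Sm/k$ and $n\geq1$, the map $\pi_n(\cX(U))\to\pi_n(\cX[1/p](U))$ inverts $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The localization of spaces at the degree $p$ self-map of $S^2$ commutes with filtered colimits, and on simply connected spaces it is the usual $\Z[1/p]$-localization. Apply it to the sections of $\cX$ and sheafify. The claims on homotopy sheaves and on $\Si$ can be checked on stalks. Strict $\A^1$-invariance is stable under filtered colimits, so $\cX[1/p]$ is a motivic space by Theorem \ref{morel}(1).

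(2) A simply connected motivic space is the limit of its Postnikov tower. Each stage is the fibre of a map from the previous one to some $K(\pi,m+1)$ with $\pi$ strictly $\A^1$-invariant, and $K(\pi,m+1)$ is the infinite loop space of an object of $\SH(k)$. Hence $\cX\to\cY$ induces an equivalence on pointed maps into any simply connected motivic space. We conclude by the Yoneda lemma.

(3) Let $\cX_m$ be the $m$-th Postnikov stage. For $n\geq1$ there is an exact sequence
\begin{multline*}
\pi_{n+1}(\cX_{m-1}(U))\to H^{m-n}(U,\pi_m\cX)\to\pi_n(\cX_m(U))\\
\to\pi_n(\cX_{m-1}(U))\to H^{m-n+1}(U,\pi_m\cX),
\end{multline*}
in which the second arrow has central image. Cohomology commutes with inverting $p$, and localization is exact on nilpotent groups \cite[Chapter I]{HMR}. By induction on $m$, the groups $\pi_n(\cX_m(U))$ are nilpotent and the claim holds for $\cX_m$. The cohomological dimension of $U$ is at most $\dim U$, so $\pi_n(\cX(U))=\pi_n(\cX_m(U))$ for large $m$, and similarly for $\cX[1/p]$.
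\end{proof}

Let $G$ be as in Theorem \ref{split} or Theorem \ref{isotropic}, and put $\cG=L_{\mot}G$. By a theorem of Asok, Hoyois and Wendt (\cite[Theorem 4.3.1]{AHW2}, and \cite{AHW3} for finite fields), one has $\cG(A)\simeq G(A[\Delta^\bullet])$ for every smooth $k$-algebra $A$. Let $\cG^0$ be the fibre of $\cG\to\pi_0\cG$. By Theorem \ref{morel}(1), it is a connected motivic group, and its Nisnevich classifying space $B\cG^0$ is a simply connected motivic space. We obtain
\begin{equation}\label{rep}
KV_n^G(A)=\pi_n(B\cG^0(A))
\end{equation}
for $n\geq2$, and also for $n=1$ if $\cG^0=\cG$. By continuity the same holds for $A^{\perf}$.

\begin{proof}[Proof of Theorem \ref{split}]
The points of $G$ over a local ring are generated by root elements. So $G$ is $\A^1$-connected and $\cG^0=\cG$. By Proposition \ref{conn}, we can apply Theorem \ref{main} to $B\cG$, and we conclude by \eqref{rep}.
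\end{proof}

We turn to the second step. Let $k$ and $G$ be as in Theorem \ref{isotropic}, and let $U^\pm$ be the unipotent radicals of two opposite proper parabolic $k$-subgroups. They are isomorphic to affine spaces. For a field extension $K/k$, let $G(K)^+$ be the normal subgroup generated by $U^\pm(K)$. It is Zariski dense, and each of its elements is a product of elements of $U^\pm(K)$. The \emph{Whitehead group} is $W(K)=G(K)/G(K)^+$.

By Gille's theorem \cite[Th\'eor\`eme 7.2]{Gil}, two elements of $G(K)$ have the same class in $W(K)$ if and only if they are $R$-equivalent. Two elements with the same class are joined by a polynomial path, and elements so joined are $R$-equivalent. Hence
\begin{equation}\label{white}
W(K)=KV_1^G(K)=(\pi_0\cG)(K).
\end{equation}

Let $G^{\rs}\subset G$ be the dense open subscheme of regular semisimple elements, and let $\psi(g)=g^p$. Over $\bar k$, the scheme $G^{\rs}$ is the quotient of $G/T\times T^{\rs}$ by a free action of the Weyl group, where $T$ is a maximal torus. The map $\psi$ is induced by $t\mapsto t^p$ on $T^{\rs}$. Therefore $\psi\colon G^{\rs}\to G^{\rs}$ is a universal homeomorphism, and it is bijective on points with values in any perfect ring.

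\begin{prop}\label{modp}
The integer $p$ is invertible on $\Si(\cG^0)^{\perf}$.
\end{prop}

\begin{proof}
Let $H=G\times_{\cG}\cG^0$, a subsheaf of groups of $G$, and put $H^{\rs}=H\cap G^{\rs}$. The functor $L_{\mot}$ commutes with base change along maps of motivic spaces \cite[Proposition 3.15]{Hoy}, so $L_{\mot}H\simeq\cG^0$. Let $s\colon\A^N\to G$ be the map of Lemma \ref{spray}. It factors through $H$, as $\A^N$ is contractible.

{\it Step 1}: We claim that $\Si(H/H^{\rs})$ is $1$-effective. Let $O\subset H\times\A^N$ be the subsheaf of pairs $(h,t)$ with $hs(t)\in G^{\rs}$. The automorphism $(h,t)\mapsto(hs(t),t)$ carries $O$ onto $H^{\rs}\times\A^N$, so it suffices to consider $(H\times\A^N)/O$. Write $H$ as a colimit of smooth schemes $Y$. As $s$ is dominant, the pullback of $O$ to $Y\times\A^N$ is a dense open subscheme. Colimits of sheaves are stable under pullback, so the claim follows from Proposition \ref{open}.

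{\it Step 2}: We claim that $\psi$ is an automorphism of the sheaf $(H^{\rs})^{\perf}$. Its stalks are the sets $H^{\rs}(V)$, where $V$ is the perfection of a henselian local ring of a smooth $k$-scheme. Let $\kappa$ be the residue field of $V$, which is perfect. If $h\in G(V)$ lies in $H(V)$, then its reduction lies in $G(\kappa)^+$ by \eqref{white}.

Conversely, suppose that the reduction of $h$ lies in $G(\kappa)^+$. After multiplying $h$ by elements of $U^\pm(V)\subset H(V)$, we may assume that it reduces to $1$. Then $h\in s(V^N)\subset H(V)$, because $s$ is smooth at the origin and $V$ is henselian. Thus $H(V)$ is the kernel of $G(V)\to W(\kappa)$. By Lemma \ref{W}, we have $h\in H(V)$ if and only if $h^p\in H(V)$. As $\psi$ is bijective on $G^{\rs}(V)$, the claim follows.

{\it Step 3}: By Step 1 and Theorem \ref{stable}, the map $\Si(H^{\rs})_+^{\perf}/p\to\Si H_+^{\perf}/p$ is an equivalence. Put $\cH=(\cG^0)^{\perf}$. By Step 2, the map $\psi$ is invertible on $\Si\cH/p$. Hence $\Si\cH/p\simeq\Si(\cH[\psi^{-1}])/p$, where $\cH[\psi^{-1}]$ is the telescope of $\psi$. The stalks of $\cH$ are connected groups, and $\psi$ acts on their homotopy groups as multiplication by $p$. So the stalks of the telescope are their $\Z[1/p]$-localizations, whose suspension spectra vanish modulo $p$. We conclude that $\Si\cH/p=0$.
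\end{proof}

It remains to prove the two lemmas which were invoked.

\begin{lemma}\label{spray}
There is a morphism $s\colon\A^N\to G$ with $s(0)=1$ which is smooth at the origin, and hence dominant.
\end{lemma}

\begin{proof}
As $G$ is simply connected, $\Lie G_{\bar k}$ is the Weyl module whose highest weight is the highest root \cite[2.5]{Gar}. It is therefore generated, as a $G$-module, by $\Lie U^+$. Since $G(k)$ is Zariski dense, there are $g_1,\dots,g_m\in G(k)$ such that the conjugates of $\Lie U^+$ by the $g_i$ span $\Lie G$. We take $s(u_1,\dots,u_m)=\prod g_iu_ig_i^{-1}$ on $(U^+)^m$.
\end{proof}

\begin{lemma}\label{W}
If $K/k$ is a perfect field, then $W(K)$ is uniquely $p$-divisible.
\end{lemma}

\begin{proof}
By the density of $G(K)^+$, every class contains an element of $G^{\rs}(K)$, and such an element has a $p$-th root. Suppose now that $g,h\in G^{\rs}(K)$ and that $g^p$, $h^p$ have the same class. Choose $\gamma\colon\A^1_K\to G$ with $\gamma(0)=g^p$ and $\gamma(1)=h^p$. The open subscheme $C=\gamma^{-1}(G^{\rs})$ contains $0$ and $1$. The map $C^{\perf}\to G^{\rs}$ lifts through $\psi$, and the lift is defined on $C^{(-n)}$ for some $n$. As $K$ is perfect, $C^{(-n)}$ is an open subscheme of an affine line over $K$. Its points over $0$ and $1$ are rational, and they map to $g$ and $h$ because $\psi$ is injective on $G^{\rs}(K)$. So $g$ and $h$ are $R$-equivalent, and they have the same class.
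\end{proof}

\begin{proof}[Proof of Theorem \ref{isotropic}]
Put again $\cH=(\cG^0)^{\perf}$. By Proposition \ref{modp}, $p$ is invertible on $\Si\cH$. Each $\Si(\cH^n)$ is a sum of positive smash powers of $\Si\cH$, so $p$ is invertible on $\Si B\cH$. By Lemma \ref{loc}(1) and (2), the space $B\cH=(B\cG^0)^{\perf}$ is equivalent to $B\cH[1/p]$. The case $n\geq2$ follows from Lemma \ref{loc}(3) and \eqref{rep}. The case $n=1$ follows from Lemma \ref{W} and \eqref{white}.
\end{proof}

We now carry out the third step.

\begin{proof}[Proof of Theorem \ref{K1}]
Let $A$ be a smooth $\F_p$-algebra. Stavrova proved that $K_1^G(A[t])=K_1^G(A)$ \cite[Theorem 1.3]{Sta}. Hence $K_1^G(A)=KV_1^G(A)$, and likewise for $A^{\perf}$. So the theorem holds for $A$ by Theorem \ref{split}.

Let $R$ be arbitrary, and write $F$ also for the map induced on points of $G$ by the Frobenius of a ring. Every element of $G(R^{\perf})$ has the form $F^{-n}(h)$, with $h$ coming from $G(R)$. It is the image of $F^{-n}(h_0)\in G(\cO(G)^{\perf})$, where $h_0\in G(\cO(G))$ is the universal element. The class of $F^{-n}(h_0)$ has a $p$-th root, and some $p^m$-th power of it comes from $K_1^G(\cO(G))$. The corresponding statements for $F^{-n}(h)$ follow by functoriality.

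For the two remaining conditions, consider the map
\[
s(u,u')=\prod_{\alpha}x_\alpha(u_\alpha)\prod_{\alpha\text{ simple}}x_\alpha(1)\,x_{-\alpha}(u'_\alpha)\,x_\alpha(-1)
\]
from $\A^{\dim G}$ to $G$. The image of its differential at the origin contains the root vectors and the simple coroots. These form a basis of $\Lie G$, as $G$ is simply connected. So $s$ is \'etale on an affine open neighbourhood $\Omega$ of the origin, and $s(0)=1$.

Suppose that $x,y\in G(R^{\perf})$ satisfy $x^p\in y^pE(R^{\perf})$. Write $x^p=y^pe(r)$, where $e\colon\A^m\to G$ is a product of root maps and $r\in(R^{\perf})^m$. The affine scheme
\[
Z=\{(x_0,y_0,t,\omega)\in G\times G\times\A^m\times\Omega\ :\ x_0^p=y_0^p\,e(t)\,s(\omega)\}
\]
is \'etale over $G\times G\times\A^m$, hence smooth. The classes of $x_0$ and $y_0$ in $K_1^G(\cO(Z)^{\perf})$ have the same $p$-th power, so they are equal. Specializing at the point $(x,y,r,0)$ shows that $x$ and $y$ have the same class.

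Finally, suppose that $g\in G(R)$ maps into $E(R^{\perf})$. Then $F^n(g)=e(r)$ in $G(R)$, for some $n$, some product of root maps $e$ and some $r\in R^m$. The affine scheme $Z'\subset G\times\A^m\times\Omega$ defined by $F^n(g_0)=e(t)s(\omega)$ is again smooth. The class of $g_0$ dies in $K_1^G(\cO(Z')^{\perf})$, so it has $p$-power order in $K_1^G(\cO(Z'))$. We conclude by specializing at $(g,r,0)$.
\end{proof}

We end with the homological consequence announced in the introduction.

\begin{cor}\label{FM}
Let $G$ be a split, simply connected semisimple group. For every perfect field $k$ of characteristic $p$ and every $i>0$, one has $H_i(BG(k[\Delta^\bullet]),\F_p)=0$.
\end{cor}

\begin{proof}
The space $BG(k[\Delta^\bullet])$ is simply connected, as $G(k)$ is generated by root elements. Its homotopy groups are $\Z[1/p]$-modules by Theorem \ref{split}, hence so are its reduced integral homology groups.
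\end{proof}

The analogue of the Friedlander--Milnor conjecture at the characteristic is the following statement, which remains open.

\begin{conj}
Let $G$ be as in Corollary \ref{FM} and let $k$ be algebraically closed of characteristic $p$. Then the discrete group $G(k)$ satisfies $H_i(G(k),\F_p)=0$ for all $i>0$.
\end{conj}

By Corollary \ref{FM}, it is equivalent to weak homotopy invariance with $\F_p$-coefficients, that is, to the assertion that $BG(k)\to BG(k[\Delta^\bullet])$ is an isomorphism on mod $p$ homology.

\end{document}
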